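\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\mean}{\mathbf{E}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\begin{trivlist}\item[]
\noindent\textbf{Proof:}}{$\Box$\par\end{trivlist}}
\newenvironment{proofof}[1]{\begin{trivlist}\item[]
\noindent\textbf{Proof of #1:}}{$\Box$\par\end{trivlist}}
\renewcommand{\thesection}{\Roman{section}}

\title{Mixing Processes with Prescribed \\ Information between Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We show that every concave sequence which starts at zero and has a
  positive limiting slope is exactly the block entropy of an
  absolutely regular and $\rho$-mixing process over a finite
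  alphabet. Hence these processes attain every possible growth of
  mutual information between adjacent blocks, for instance exactly
  $n^\beta$, where $\beta\in(0,1)$. Two symbols suffice if equality is
  required only for large $n$. The rate of absolute regularity is
  optimal, whereas $\phi$-mixing forces sublogarithmic growth. For
  slope zero, we construct binary mixing processes whose block entropy
  follows a given sequence up to a nearly logarithmic error. This
  yields a mixing source with Hilberg's law and a vanishing entropy
  rate. We also prove D\k{e}bowski's conjecture that the coded
  generalized Santa Fe process is mixing.
  \\[1em]
  \textbf{Running head}: Processes with Prescribed Information
\end{abstract}

\section{Introduction}
\label{secIntro}

Let $(X_i)_{i\in\mathbb{Z}}$ be a stationary process with distribution
$\mu$, a countable alphabet, and $H(X_0)<\infty$. We write $\log$ for
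the binary logarithm, $\eta(t)$ for the entropy of the distribution
$(t,1-t)$, and $X_{k:l}$ for a block. Besides the block entropy
$H_\mu(n):=H(X_{1:n})$ and the entropy rate
$h_\mu:=\lim_n H_\mu(n)/n$, we consider
\begin{align*}
  D_\mu(n)&:=I(X_{\le 0};X_{1:n})=H_\mu(n)-h_\mu n,\\
  E_\mu(n)&:=I(X_{1:n};X_{n+1:2n})=2D_\mu(n)-D_\mu(2n),\\
  J_\mu(n)&:=I(X_0;X_n|X_{1:n-1})=2H_\mu(n)-H_\mu(n-1)-H_\mu(n+1).
\end{align*}
A \emph{profile} is a nondecreasing concave sequence $(F(n))_{n\ge 0}$
with $F(0)=0$. Equivalently,
\begin{align}
  \label{Profile}
  F(n)=hn+\sum_{k=1}^\infty \min(k,n)\,a_k,
  \qquad h,a_k\ge 0,\qquad S:=\sum_{k=1}^\infty a_k<\infty.
\end{align}
Every block entropy is a profile, with $h=h_\mu$ and
$a_k=J_\mu(k)$. This paper asks which profiles occur for mixing
processes over a finite alphabet. The case of most interest is
\begin{align}
  \label{Hilberg}
  E_\mu(n)\asymp n^\beta,\qquad \beta\in(0,1),
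\end{align}
a version of the law that Hilberg \cite{Hilberg} proposed for natural
language.

Let us review what is known. For Gaussian processes, $J_\mu(n)$ is a
function of the partial autocorrelation, which can be chosen freely at
each lag \cite{Ramsey}. For discrete processes, the literature offers
particular examples. Bradley \cite{Bradley80} found a binary
$\rho$-mixing process with unbounded $E_\mu(n)$. D\k{e}bowski
\cite{Debowski12} proved (\ref{Hilberg}) for generalized Santa Fe
processes, which are mixing but have an infinite alphabet, and for
their ergodic ternary codings. He conjectured that these codings are
mixing. Developing examples of Travers and Crutchfield \cite{Travers},
he later obtained (\ref{Hilberg}) for an ergodic hidden Markov process
over four letters \cite{Debowski14}. The survey in
\cite{Multiperiodic} counts that class among the mixing examples, so
the mere coexistence of mixing, a finite alphabet, and (\ref{Hilberg})
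is not what is new here.

Those examples of (\ref{Hilberg}) have $h_\mu>0$. Hilberg's original
hypothesis, with $h_\mu=0$, has been modeled by hierarchical processes
\cite{Debowski17}, which are not known to be mixing, and by
multiperiodic processes \cite{Multiperiodic}, which are not
mixing. Finding a simple discrete mixing source with $h_\mu=0$ and
$\log H_\mu(n)/\log n\to\beta$ is posed as an open problem in
\cite{Multiperiodic}. All these works estimate the growth of
information for special families. We are not aware of an earlier
result that prescribes it exactly for mixing processes over a finite
alphabet.

We need three coefficients of dependence between $X_{\le 0}$ and
$X_{\ge n}$, cf.\ \cite{Bradley05}. Let $d_\mu(n)$ be the largest
difference between the probabilities of an event under their joint
distribution and under the product of their distributions. (This
coefficient is usually called $\beta(n)$.) Let $\rho_\mu(n)$ be their
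maximal correlation. Let $\phi_\mu(n):=\sup\abs{P(B|A)-P(B)}$, where
$A$ depends on $X_{\le 0}$ and $B$ on $X_{\ge n}$. The process is
called absolutely regular (or weak Bernoulli), $\rho$-mixing, or
$\phi$-mixing if the respective coefficient tends to zero. Each of
these conditions implies mixing in the sense of ergodic theory, which
is what the bare word ``mixing'' means below. We call a process
\emph{well-mixing} if
\begin{align}
  \label{Well}
  \lim_{n\to\infty}\rho_\mu(n)=0
  \quad\text{and}\quad
  \sum_{k=1}^n d_\mu(k)=O(1+D_\mu(n)).
\end{align}
Such a process is absolutely regular, since $d_\mu$ is nonincreasing
and $D_\mu(n)=o(n)$.

The first result concerns a fixed alphabet, which may be binary.
\begin{proposition}
  \label{propFixed}
  Let $q\ge 2$ and let $F$ be the profile (\ref{Profile}).
  \begin{enumerate}
  \item[(i)] For each $\delta\in(0,1/6]$ there is $c(\delta)>0$ with
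    the following property. If $S\le c(\delta)$ and a distribution $p$
    on $q$ symbols has $\min p\ge 3\delta$, then some well-mixing
    process with marginal $p$ has $J_\mu(n)=a_n$ for all $n\ge 1$.
  \item[(ii)] If $0<h<\log q$, then some well-mixing process over $q$
    symbols has $H_\mu(n)=F(n)$ for all sufficiently large $n$.
  \end{enumerate}
\end{proposition}
If the alphabet may depend on $F$, we obtain a complete
characterization.
\begin{proposition}
  \label{propAll}
  A sequence is the block entropy of a nonconstant absolutely regular
  process over a finite alphabet if and only if it is a profile with
  $h>0$. The process can be chosen well-mixing.
\end{proposition}

Let us apply both propositions to $F(n)=n/2+D_\nu(n)$, where $\nu$ is
any stationary measure with finite marginal entropy. It follows that
$E_\nu$ is reproduced for all $n$ by a well-mixing process over a
finite alphabet, and for all large $n$ by a binary one. Likewise,
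$F(n)=n/2+n^\beta/(2-2^\beta)$ replaces (\ref{Hilberg}) with the
identity
\begin{align}
  \label{Exact}
  E_\mu(n)=n^\beta.
\end{align}

Since $\sum_n J_\mu(n)\le H(X_0)$, a process with $J_\mu(n)=a_n$ for
all $n$ needs at least $2^S$ symbols. This bound is sharp up to a
constant factor, and the factor cannot be omitted.
\begin{proposition}
  \label{propSize}
  For every nonnegative sequence $(a_n)$ with a finite sum $S$, there
  is a well-mixing process over at most $2^{S+18}$ symbols such that
  $J_\mu(n)=a_n$ for all $n$. On the other hand, some sequence with
  $S<1$ is not attained by any stationary binary process.
\end{proposition}

Next, the mixing properties cannot be improved.
\begin{proposition}
  \label{propLimits}
  Consider any stationary process over $q$ symbols.
  \begin{enumerate}
  \item[(i)] We have $D_\mu(n)\le 2+2(1+\log q)\sum_{k=1}^n d_\mu(k)$.
  \item[(ii)] If $\phi_\mu(g)<1$ for some $g\ge 1$, then
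    \begin{align*}
      \limsup_{n\to\infty}\frac{D_\mu(n)}{\log n}\le
      \frac{\phi_\mu(g)}{1-\phi_\mu(g)}.
    \end{align*}
    Thus $\phi$-mixing implies $E_\mu(n)\le D_\mu(n)=o(\log n)$.
  \end{enumerate}
\end{proposition}
So the sum in (\ref{Well}) has the smallest possible order for every
profile. By monotonicity of $d_\mu$, the processes in (\ref{Exact})
have $d_\mu(n)\asymp n^{\beta-1}$.

The remaining case $h=0$ excludes absolute regularity, but it does not
exclude mixing.
\begin{proposition}
  \label{propZero}
  Let $F$ be a profile with $h=0$ and let $\omega(n)\to\infty$. There
  is a binary mixing process with $h_\mu=0$ and
  \begin{align*}
    \abs{H_\mu(n)-F(n)}\le\omega(n)\log n
    \quad\text{for all sufficiently large $n$}.
  \end{align*}
\end{proposition}
In particular, we can have $H_\mu(n)=n^\beta+O(\log^2 n)$. This
supplies the source asked for in \cite{Multiperiodic}, with a binary
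alphabet and sharp asymptotics. Its only nonelementary ingredient is
the classical horocycle flow. Equality cannot hold for all profiles
with $h=0$, because a process with bounded block entropy has an atomic
distribution and is not mixing unless it is constant. We do not know
whether $H_\mu(n)=n^\beta$ can hold exactly for a mixing process.

Finally, we settle the conjecture from \cite{Debowski12}. The
definitions are recalled in the appendix.
\begin{proposition}
  \label{propSantaFe}
  The stationary ternary coding of the generalized Santa Fe process is
  mixing if all cross-over probabilities $p_k$ lie in $(0,1)$.
\end{proposition}

The paper is arranged as follows. Section \ref{secInformation}
constructs the process of Proposition \ref{propFixed}. Section
\ref{secMixing} establishes its mixing properties and their
optimality. Section \ref{secAlphabet} deals with larger alphabets and
Section \ref{secZero} with the vanishing entropy rate. Proposition
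\ref{propSantaFe} is proved in Appendix \ref{secSantaFe}.

\section{Prescribing the information}
\label{secInformation}

We define probabilities of words one length at a time, in analogy with
the Gaussian case. Suppose that words of length at most $n$ have
positive probabilities which are consistent, that is,
$\sum_x P(xw)=\sum_y P(wy)=P(w)$ for $\abs{w}<n$. Write
\begin{align*}
  P^-(x|w):=P(xw)/P(w),\qquad P^+(y|w):=P(wy)/P(w).
\end{align*}
\emph{Step $n$} chooses, for each word $w$ of length $n-1$, a strictly
positive coupling $Q_w$ of $P^-(\cdot|w)$ and $P^+(\cdot|w)$, and puts
$P(xwy):=P(w)Q_w(x,y)$. This preserves consistency. Starting from a
marginal distribution, steps $1,2,\ldots$ therefore define a
stationary process. It satisfies
\begin{align}
  \label{JQ}
  J_\mu(n)=\sum_{\abs{w}=n-1}P(w)I(Q_w),
\end{align}
where $I(Q)$ is the mutual information of the coupling $Q$. Later
steps do not change this value.

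Now adopt the assumptions of Proposition \ref{propFixed}(i), with the
alphabet $\{0,\ldots,q-1\}$ and the marginal $p$. Let $\sigma(0)=1$,
$\sigma(1)=-1$, and $\sigma(x)=0$ otherwise. We use the couplings
\begin{align}
  \label{Coupling}
  Q_w(x,y)=P^-(x|w)P^+(y|w)+\epsilon_n\ind{w\in W_n}\sigma(x)\sigma(y),
\end{align}
where $W_n$ is a set of words of length $n-1$. For a number $N$ fixed
below, we impose two rules.
\begin{enumerate}
\item[(R1)] The set $W_1$ consists of the empty word. For
  $2\le n\le N$, the set $W_n$ consists of all words of length $n-1$
  that begin and end with $1$. For $n\le N$ we have
  $0\le\epsilon_n\le\delta^2/N$.
\item[(R2)] For $n>N$, the words in $W_n$ begin and end with $1$ and
  have no prefix or suffix in any $W_k$ with $N<k<n$. We have
  $0\le\epsilon_n\le\delta^2$.
\end{enumerate}
Elements of $\bigcup_{n>N}W_n$ will be called \emph{long words}. They
form a fix-free code.

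\begin{lemma}
  \label{lemRules}
  Under rules (R1) and (R2) the following holds.
  \begin{enumerate}
  \item[(a)] All probabilities $P^\pm(\cdot|w)$ lie in
    $[\delta,1-\delta]$.
  \item[(b)] Let $\lambda:=P(00)/P(0)$. Then $P^+(0|w)=\lambda$ if $w$
    ends with $0$, and $P^-(0|w)=\lambda$ if $w$ begins with $0$.
  \item[(c)] Given the earlier steps and $W_n$, the value $J_\mu(n)$
    is continuous in $\epsilon_n$, vanishes for $\epsilon_n=0$, and is
    at least $8\epsilon_n^2P(W_n)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By (\ref{Coupling}), for $\abs{w}=n-1$,
  \begin{align}
    \label{Update}
    P^+(y|xw)=P^+(y|w)+
    \frac{\epsilon_n\ind{w\in W_n}\sigma(x)\sigma(y)}{P^-(x|w)}.
  \end{align}
  Thus a probability $P^+(y|v)$ arises from $p(y)\ge 3\delta$ by one
  correction for each proper suffix of $v$ that belongs to some
  $W_n$. By induction on the length, this correction is at most
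  $\epsilon_n/\delta$ in absolute value. The corrections with $n\le N$
  total at most $\delta$. By (R2), there is at most one correction
  with $n>N$, and it is at most $\delta$. Hence $P^+(y|v)\ge\delta$.
  If $v$ ends with $0$, only the correction for $n=1$ occurs. The
  argument for $P^-$ is symmetric, which gives (a) and (b). For
  $w\in W_n$, the $\ell^1$ distance between $Q_w$ and the product of
  its marginals is $4\epsilon_n$. So (c) follows from (\ref{JQ}) and
  Pinsker's inequality.
\end{proof}

Claim (b) will be used in the following form.
\begin{enumerate}
\item[($*$)] A block $0^\ell$ at a given position has conditional
  probability at most $\lambda^{\ell-1}$, given any symbols to its
  left, or given any symbols to its right.
\end{enumerate}

Let us fix the parameters. Choose $j_0\ge 2$, depending only on
$\delta$, such that for $N:=2^{j_0}$ and all $j\ge j_0$,
\begin{align}
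  \label{jZero}
  1+\frac{3j}{-\log(1-\delta)}\le 2^{j-2},
  \qquad
  \sum_{i\ge j_0}4^{-i}+3\sum_{k>N}(1-\delta)^{k-1}\le\frac{\delta^9}{32}.
\end{align}
Put $c(\delta):=\min(8\delta^6/N^2,\delta^{13}/12)$. For $n\le N$ we
have $P(W_n)\ge\delta^2$. So Lemma \ref{lemRules}(c) and the
intermediate value theorem provide $\epsilon_n\le\delta^2/N$ with
$J_\mu(n)=a_n$.

From now on, the index $j$ ranges over $j\ge j_0$. Put $b_k:=0$ for
$k\le N$ and
\begin{align*}
  b_k:=\frac{a_k}{8\delta^4}+(1-\delta)^{k-1}\quad(k>N),
  \qquad
  s_j:=4^{-j}+\sum_{2^{j-2}<k\le 2^{j+1}}b_k.
\end{align*}
Each $b_k$ enters at least one and at most three sums $s_j$. Hence
\begin{align}
  \label{Small}
  \sum_k b_k\le\sum_j s_j\le\delta^9/16.
\end{align}
Let $\ell_j$ be the largest integer such that
$z_j:=2^{j-2}\lambda^{\ell_j-1}\ge 4\delta^{-4}s_j$. Then
\begin{align}
  \label{zj}
  4\delta^{-4}s_j\le z_j\le 4\delta^{-5}s_j,
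  \qquad \sum_j z_j\le\delta^4/4.
\end{align}
Since $z_j<1$, we have $\ell_j\ge 2$ and $\ell_j\to\infty$. Since
$z_j\ge 4^{-j}$, condition (\ref{jZero}) gives $\ell_j\le 2^{j-2}$.

We select the long words greedily, as in the construction of fix-free
codes in \cite{Ahlswede}. In addition, each of them must contain a
rare run of zeros. This makes long words occur in clusters, which is
what will ensure absolute regularity.

\begin{lemma}
  \label{lemGreedy}
  The sets $W_n$, $n>N$, can be chosen successively so that (R2)
  holds, $a_n/(8\delta^4)\le P(W_n)\le b_n$, and each word in $W_n$
  contains $0^{\ell_j}$, where $2^j<n\le 2^{j+1}$.
\end{lemma}
\begin{proof}
  Suppose that the steps before $n$ are done, so that the distribution
  of $X_{1:n-1}$ is defined. Write $L=2^j$, $\ell=\ell_j$, and
  $z=z_j$. For $L/4<i\le L/2$, consider the events
  \begin{align*}
    G_i:=\{X_1=X_i=X_{n-1}=1,\ X_{i+1:i+\ell}=0^\ell\}.
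  \end{align*}
  Their zeros lie in $(L/4,3L/4]$. By Lemma \ref{lemRules},
  $P(G_i)\ge\delta^4\lambda^{\ell-1}$. Two different events $G_i$ are
  either disjoint or involve disjoint blocks of zeros, so their
  intersection has probability at most $\lambda^{2(\ell-1)}$. Thus
  $G:=\bigcup_iG_i$ satisfies $P(G)\ge\delta^4z-z^2/2$.

  Remove from $G$ the words with a prefix or a suffix in $W_k$, where
  $N<k<n$. For $k\le L/4$, such a prefix lies to the left of the zeros
  of every $G_i$, and such a suffix lies to their right. By ($*$) we
  remove probability at most $2b_kz$. For $k>L/4$ we remove at most
  $2b_k$. By (\ref{Small}) and (\ref{zj}), the remaining probability
  is at least
  \begin{align*}
    z\Big(\delta^4-\frac{z}{2}-2\sum_kb_k\Big)-2(s_j-b_n)
    \ge\frac{\delta^4z}{2}-2s_j+2b_n\ge 2b_n.
  \end{align*}
  Add the remaining words to $W_n$ one by one until
  $P(W_n)\ge a_n/(8\delta^4)$. Each word has probability at most
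  $(1-\delta)^{n-1}$, so $P(W_n)\le b_n$.
\end{proof}

After $W_n$ is chosen, Lemma \ref{lemRules}(c) provides
$\epsilon_n\le\delta^2$ with $J_\mu(n)=a_n$. The construction is
complete.

\section{The rate of mixing}
\label{secMixing}

In this section we first show that the constructed process is
well-mixing. We drive two copies of it by common uniform variables and
look for regeneration times, as is done for chains with long memory in
\cite{Comets}.

By (\ref{Update}), the distribution of $X_s$ given the infinite past
is $P^+(\cdot|X_{s-k:s-1})$ if a long word from $W_k$ ends at position
$s-1$. Otherwise it is $P^+(\cdot|X_{s-N:s-1})$. Let
$(U_s)_{s\in\mathbb{Z}}$ be independent and uniform on $[0,1)$. To
generate $X_s$, divide $[0,1)$ into intervals according to this
distribution, with symbol $0$ first and symbol $1$ last, and take the
interval that contains $U_s$. Then $U_s\ge 1-\delta$ forces $X_s=1$.
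If $X_{s-1}=0$, then $X_s=0$ exactly when $U_s<\lambda$.

Say that there is a \emph{$j$-signal} at $u$ if
$U_{u+1},\ldots,U_{u+\ell_j-1}<\lambda$. This event has probability
$2^{2-j}z_j$. Call $t$ a \emph{cut} if
\begin{enumerate}
\item[(C1)] $U_{t-N+1},\ldots,U_t\ge 1-\delta$, and
\item[(C2)] for each $j$, there is no $j$-signal at any $u$ with
  $\abs{u-t}\le 2^{j+1}$.
\end{enumerate}
Let $\pi(n)$ be the probability that $[1,n]$ contains no cut, and put
\begin{align*}
  \tau(n):=\sum_{j:\,2^{j+1}>n}z_j.
\end{align*}
The next proof uses a recursion of the kind introduced by Gou\'er\'e
\cite{Gouere} for continuum percolation.

\begin{lemma}
  \label{lemCuts}
  We have $\pi(n)\to 0$, $\tau(n)\to 0$, and
  $\sum_{n=1}^m[\pi(n)+\tau(n)]=O(1+D_\mu(m))$.
\end{lemma}
\begin{proof}
  By (\ref{zj}), $\tau(n)\to 0$. Since $2^{j+1}<8k$ whenever $b_k$
  enters $s_j$, we also have
  \begin{align*}
    \sum_{n=1}^m\tau(n)\le\sum_j\min(m,2^{j+1})z_j
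    =O\Big(1+\sum_k\min(m,k)b_k\Big)=O(1+D_\mu(m)).
  \end{align*}
  Given (C1), each signal is either impossible or independent of
  (C1). So (C2) fails with conditional probability at most
  $\sum_j(2^{j+2}+1)2^{2-j}z_j\le 20\sum_jz_j<1$. Thus a cut has
  positive probability, and $\pi(n)\to 0$ by ergodicity of $(U_s)$.

  For $n\ge N$, call $t$ an \emph{$n$-cut} if (C1) holds and (C2)
  holds for all $j$ with $2^{j+1}\le n$. This depends only on $U_s$
  with $t-n<s\le t+2n$. The events that $[1,n]$ and $(4n,5n]$ contain
  no $n$-cut are therefore independent, and each has probability at
  most $\pi(n)$. If $[1,5n]$ contains an $n$-cut but no cut, then for
  some $j$ with $2^{j+1}>n$ there is a $j$-signal at one of at most
  $7\cdot 2^{j+1}$ positions. Hence
  \begin{align*}
    \pi(5n)\le\pi(n)^2+56\tau(n).
  \end{align*}
  Choose $n_0\ge N$ with $\pi(n_0)\le 1/10$. As $\pi$ is
  nonincreasing,
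  \begin{align*}
    \sum_{n=1}^m\pi(n)\le 5n_0+5\sum_{n=n_0}^m\pi(5n)
    \le 5n_0+\frac12\sum_{n=1}^m\pi(n)+280\sum_{n=1}^m\tau(n),
  \end{align*}
  and the claim follows.
\end{proof}

\begin{proofof}{Proposition \ref{propFixed}}
  (i) It remains to check (\ref{Well}). Take two pasts $X_{\le 0}$ and
  $X'_{\le 0}$ with the stationary distribution, independent of each
  other and of $(U_s)$. Continue both using $U_1,U_2,\ldots$. Then $X$
  and $X'$ have distribution $\mu$, and $X'$ is independent of
  $X_{\le 0}$.

  Fix $n\ge N$. Let $A$ be the event that $(n,2n]$ contains no
  cut. Let $B$ be the event that, for some $j$ with $2^{j+1}>n$, a
  block $0^{\ell_j}$ of $X$ starts in $[-2^{j+1},-1]$. Define $B'$ in
  the same way for $X'$. By ($*$), $P(B)=P(B')\le 8\tau(n)$. We claim
  that
  \begin{align}
    \label{Agree}
    \{X_{\ge 2n}\neq X'_{\ge 2n}\}\subset A\cup B\cup B'.
  \end{align}

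  Suppose that none of the three events occurs, and take a cut
  $t\in(n,2n]$. Both copies equal $1$ on $(t-N,t]$. Assume that they
  agree on $(t-N,s)$ for some $s>t$. If no long word ends at $s-1$ in
  either copy, then $X_s=X'_s$. Otherwise, say, a word from $W_k$ with
  $2^j<k\le 2^{j+1}$ ends at $s-1$ in $X$. It contains a block
  $0^{\ell_j}$ that starts at some $u\in(s-k,s)$. If $s-k\le t$, then
  $\abs{u-t}\le 2^{j+1}$. For $u\ge 0$ this gives a $j$-signal that
  violates (C2), and for $u<0$ it implies $B$. So $s-k>t$. The copies
  then agree on $[s-k,s-1]$, and again $X_s=X'_s$. This proves
  (\ref{Agree}). Consequently
  \begin{align*}
    d_\mu(2n)\le\pi(n)+16\tau(n),
  \end{align*}
  and Lemma \ref{lemCuts} yields the second condition in (\ref{Well}).

  To bound $\rho_\mu$, let $r$ be the integer part of
  $\frac12\min\{\ell_j:2^{j+1}>n\}$, so that $r\to\infty$ with
  $n$. Let $B^-$ be the event that $X_{-r+1:0}=0^r$ or that a block as
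  in $B$ ends at a position $\le 0$. Let
  $B^+:=\{U_1,\ldots,U_r<\lambda\}$. A run of at least $2r$ zeros that
  covers position $0$ covers $[-r+1,0]$ or $[0,r]$. Hence
  $B\subset B^-\cup B^+$. The event $C:=A\cup B'\cup B^+$ is
  independent of $X_{\le 0}$, and $P(C)\to 0$. The event $B^-$ depends
  only on $X_{\le 0}$, so it is independent of $X'$. By ($*$),
  \begin{align*}
    P(B^-|X_{\ge 1})\le\gamma_n:=8\tau(n)+\lambda^{r-1}\to 0.
  \end{align*}
  Let $f=f(X_{\le 0})$ and $g=g(X_{\ge 2n})$ have unit $L^2$ norm, and
  put $g':=g(X'_{\ge 2n})$. The covariance of $f$ and $g$ equals
  $\mean f(g-g')$. By (\ref{Agree}) and the Schwarz inequality,
  \begin{align*}
    \abs{\mean f(g-g')}
    &\le\norm{f\mathbf{1}_C}\norm{g-g'}
    +\norm{g\mathbf{1}_{B^-}}+\norm{g'\mathbf{1}_{B^-}}\\
    &\le 2\sqrt{P(C)}+2\sqrt{\gamma_n}.
  \end{align*}
  Thus $\rho_\mu(2n)\to 0$.

  (ii) Let $p_\theta$ be the mixture of the point mass at $0$, with
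  weight $\theta$, and the uniform distribution. Choose $\theta^*<1$
  so that $p_{\theta^*}$ has entropy $h$, and put
  $3\delta:=(1-\theta^*)/q$. Replace $F$ on $[0,m]$ by the chord
  $nF(m)/m$. The result is a profile $F_m$ with $F_m(1)=F(m)/m$, whose
  coefficients $a_k$ sum to $F(m)/m-h$. For large $m$ this sum is at
  most $c(\delta)$, and $F_m(1)$ is the entropy of some $p_\theta$
  with $\theta\le\theta^*$. Part (i) gives a process whose block
  entropy agrees with $F_m$ at $0$ and $1$ and has the same second
  differences. Hence $H_\mu=F_m$, which equals $F$ for $n\ge m$.
\end{proofof}

The converse bounds follow from a coding argument.

\begin{proofof}{Proposition \ref{propLimits}}
  Put $V:=X_{-m:0}$. Then $D_\mu(n)=\lim_m I(V;X_{1:n})$, and every
  measure $R$ of mass at most one on words of length $n$ satisfies
  \begin{align}
    \label{Code}
    I(V;X_{1:n})\le\mean\log\frac{P(X_{1:n}|V)}{R(X_{1:n})}.
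  \end{align}

  (i) Let $T$ be the least $t\in[0,n]$ with
  $P(X_{t+1:n}|V)\le 2P(X_{t+1:n})$. The event that this inequality
  fails for a given $t$ is at least twice as probable under the joint
  distribution of $V$ and $X_{t+1:n}$ as under the product
  distribution. Hence $P(T>t)\le 2d_\mu(t+1)$ and
  $\mean T\le 2\sum_{k=1}^nd_\mu(k)$. For
  $R(x_{1:n}):=\sum_{t=0}^n2^{-t-1}q^{-t}P(x_{t+1:n})$, the ratio in
  (\ref{Code}) is at most $4(2q)^T$. This proves the claim.

  (ii) Take $M>1$ so large that $r:=\phi_\mu(g)M/(M-1)<1$. Put
  $T_0:=0$. Given $T_j=t$, let $T_{j+1}$ be the least $s\in[t+g,n]$
  with
  \begin{align*}
    P(X_{t+g:s}|X_{-m:t})>M\,P(X_{t+g:s}).
  \end{align*}
  If there is none, put $K:=j$ and $T_{K+1}:=n+1$. Fix a value of
  $X_{-m:t}$ for which $T_j=t$, and call this event $A$. The words
  $X_{t+g:s}$ that define $T_{j+1}$ form disjoint cylinders. Their
  union $B$ satisfies $P(B|A)\ge MP(B)$ and
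  $P(B|A)-P(B)\le\phi_\mu(g)$. So $P(B|A)\le r$, and therefore
  $\mean K\le r/(1-r)$.

  Let $Y_j$ be the possibly empty block $X_{T_j+g:T_{j+1}-1}$. By the
  chain rule and the minimality of $T_{j+1}$,
  \begin{align*}
    P(X_{1:n}|V)\le\prod_{j=0}^KP(Y_j|X_{-m:T_j})
    \le M^{K+1}\prod_{j=0}^KP(Y_j).
  \end{align*}
  Define $R$ as a mixture over all $k\ge 0$ and all
  $0<t_1<\ldots<t_k\le n$, with weights $2^{-k-1}n^{-k}$. In each
  component, the corresponding blocks are independent and have the
  stationary distribution, and the at most $g(k+1)$ other symbols are
  uniform. The ratio in (\ref{Code}) is then at most
  $n^K(2Mq^g)^{K+1}$. Hence $D_\mu(n)\le\frac{r}{1-r}\log n+O(1)$. It
  remains to let $M\to\infty$.
\end{proofof}

\section{The size of the alphabet}
\label{secAlphabet}

We will use two standard facts \cite{Bradley05}. First, for a Markov
chain of finite order with a finite alphabet and positive transition
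probabilities, $d_\mu$ and $\rho_\mu$ decay exponentially. Second, for
a pair of independent processes, $d_\mu$ is at most the sum, and
$\rho_\mu$ is the maximum, of the coefficients of the components.
Since $H_\mu$, $D_\mu$, and $J_\mu$ are additive, finite direct
products of well-mixing processes are well-mixing.

\begin{proofof}{Proposition \ref{propAll}}
  If $h_\mu=0$, then $X_0$ is a function of $X_{\ge n}$ for every
  $n$. Then $d_\mu(n)\to 0$ forces $X_0$ to be constant. So the
  condition is necessary.

  Conversely, let $h>0$. Take a binary distribution with entropy in
  $(0,h/2]$. For large $m$, Proposition \ref{propFixed}(i) gives a
  well-mixing process with this marginal and with
  $J_\mu(k)=a_k\ind{k>m}$. Its entropy rate $h'$ is at most $h/2$. Put
  $\epsilon:=(h-h')/m$. For each $k\le m$, choose a positive
  distribution $p$ on a finite set with entropy $a_k+\epsilon$. The
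  transition matrix $(1-\theta)p(y)+\theta\ind{x=y}$ preserves $p$,
  and its entropy rate equals $\epsilon$ for some
  $\theta\in[0,1)$. Interleaving $k$ independent copies of this chain
  gives a positive Markov chain of order $k$ with block entropy
  $\epsilon n+\min(k,n)a_k$. The direct product of all $m+1$ processes
  has block entropy $F$.
\end{proofof}

The alphabet in this proof may be very large. To economize, we need
couplings that create information without concentrating the
conditional distributions more than necessary. In the next lemma and
in the first part of the following proof, information is measured in
nats.

\begin{lemma}
  \label{lemCircle}
  Let $p$ and $p'$ be positive distributions on a finite set, let
  $\psi:=\sum_xp(x)^2+\sum_yp'(y)^2$, and let $\alpha>0$. There is a
  coupling $Q(x,y)=p(x)p'(y)r(x,y)$ with $0\le r\le e^\alpha$ and
  $I(Q)\ge\alpha-3\psi e^\alpha$.
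\end{lemma}
\begin{proof}
  Divide the circle $\mathbb{R}/\mathbb{Z}$ into arcs of lengths
  $p(x)$, and also into arcs of lengths $p'(y)$. The density
  $e^\alpha\ind{v-u\in[0,e^{-\alpha}]}$ on the torus has uniform
  marginals. Let $r(x,y)$ be its average over the rectangle indexed by
  $(x,y)$. Then
  \begin{align*}
    \alpha-I(Q)=\sum_{x,y}p(x)p'(y)\,r(x,y)\ln\frac{e^\alpha}{r(x,y)}.
  \end{align*}
  The expression $r\ln(e^\alpha/r)$ is at most $e^{\alpha-1}$. It
  vanishes unless the rectangle meets one of the two boundary lines of
  the strip. If a rectangle meets the line $v-u=c$, then on the whole
  rectangle $v-u$ is within $2\max(p(x),p'(y))$ of $c$. Such
  rectangles have total area at most $4\psi$ for each line. The claim
  follows since $8/e<3$.
\end{proof}

\begin{proofof}{Proposition \ref{propSize}}
  Choose $m$ with $\sum_{k>m}a_k\le c(1/6)$. Proposition
  \ref{propFixed}(i) realizes the lags $k>m$ on two symbols. So for
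  the first claim it suffices to realize $a_1,\ldots,a_m$ by a
  positive Markov chain of order $m$ on at most $2^{S+17}$ symbols.

  Let $M:=\lceil 2e\cdot 10^4\cdot 2^S\rceil$. We take the alphabet
  $\{1,\ldots,M\}\times\{0,1\}$, which has the required size, and the
  uniform marginal. We perform the steps of Section
  \ref{secInformation}, with product couplings after step $m$. In each
  step only the first coordinates of the two end symbols are
  coupled. Their second coordinates remain independent fair bits. Thus
  each word of length $n-1$ has probability at most $2^{1-n}$.

  Let $\psi(w)$ be the quantity of Lemma \ref{lemCircle} for the first
  coordinates under $P^-(\cdot|w)$ and $P^+(\cdot|w)$. Put
  $\Psi_n:=\sum_{\abs{w}=n-1}P(w)\psi(w)$, so that $\Psi_1=2/M$. If
  step $n$ uses couplings with densities $r_w$, each conditional
  probability is multiplied by a value of $r_w$. Hence
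  \begin{align}
    \label{Psi}
    \Psi_{n+1}\le\sum_{\abs{w}=n-1}P(w)\psi(w)\max r_w.
  \end{align}
  Put $\alpha_n:=a_n\ln 2$ and
  $u_n:=(e\Psi_1)^{1/2}e^{(\alpha_1+\ldots+\alpha_{n-1})/2}\le
  1/100$. We will show that if $\Psi_n\le u_n^2$, then step $n$ can
  create information exactly $\alpha_n$ in such a way that
  \begin{align}
    \label{Budget}
    \ln\frac{\Psi_{n+1}}{\Psi_n}\le
    \alpha_n+64(u_{n+1}-u_n)+\frac{2^{2-n}}{100}.
  \end{align}
  The last two terms sum over $n$ to less than $1$. So the bound
  $\Psi_n\le u_n^2$ persists, and all steps can be done.

  For $\alpha_n=0$ we use product couplings. For $\alpha_n>0$ it is
  enough to create information greater than $\alpha_n$, with
  (\ref{Budget}) derived from (\ref{Psi}). Indeed, replacing $r_w$ by
  $1-\theta+\theta r_w$ with a suitable $\theta\in(0,1)$ then gives
  equality and strict positivity, and it does not increase
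  $\max r_w$. There are two cases.
  \begin{enumerate}
  \item Let $\alpha_n\ge u_n/2$. Apply Lemma \ref{lemCircle} to all
    words, with $\alpha:=\alpha_n+4u_{n+1}^2$. The information is at
    least
    \begin{align*}
      \alpha-3u_n^2e^\alpha=
      \alpha_n+u_{n+1}^2\big(4-3e^{4u_{n+1}^2}\big)>\alpha_n,
    \end{align*}
    and $\Psi_{n+1}\le e^\alpha\Psi_n$. Moreover,
    $u_{n+1}\le 4\min(1,\alpha_n)\le 16(1-e^{-\alpha_n/2})$. Hence
    $4u_{n+1}^2\le 64(u_{n+1}-u_n)$, which gives (\ref{Budget}).
  \item Let $\alpha_n<u/2$, where $u:=u_n$. Order the words by
    increasing $\psi(w)$. Let $W$ be the shortest initial segment with
    $P(W)\ge\alpha_n/[u(1-4u)]$; this threshold is less than $1$. The
    average of $\psi$ over $W$ is at most $\Psi_n$. Apply Lemma
    \ref{lemCircle} with $\alpha:=u$ on $W$, and use product couplings
    elsewhere. The information is at least
    $P(W)(u-3u^2e^u)>\alpha_n$. Since $P(W)$ exceeds the threshold by
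    at most $2^{1-n}$, inequality (\ref{Psi}) gives
    \begin{align*}
      \ln\frac{\Psi_{n+1}}{\Psi_n}\le(e^u-1)P(W)
      \le\alpha_n+10u\alpha_n+2^{2-n}u.
    \end{align*}
    As $u\alpha_n\le 2(u_{n+1}-u_n)$, we obtain (\ref{Budget}).
  \end{enumerate}

  For the second claim we return to bits. Suppose that a binary
  process has
  \begin{align}
    \label{Vector}
    (J_\mu(1),\ldots,J_\mu(4))=(1-\eta(1/4),\ \eta(1/4)-x,\ 0,\ x),
  \end{align}
  where $0<x<\eta(1/4)$. These values sum to $1$. So $X_0$ is uniform,
  and given $X_{1:3}$ the symbols $X_0$ and $X_4$ determine each
  other. Also $\theta:=P(X_0\neq X_1)\in\{1/4,3/4\}$. For
  $c\in\{0,1\}$ write $\bar c:=1-c$ and
  \begin{align*}
    t_c:=P(X_1=c,X_3=\bar c\,|X_2=c)=P(X_1=\bar c,X_3=c\,|X_2=c).
  \end{align*}
  The numbers $\theta,t_0,t_1$ determine $x=H(X_3|X_{1:2})$. As $x>0$,
  some $t_c$ is positive. For such $c$, compare the entropies of $X_0$
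  and $X_4$ given $X_{1:3}=cc\bar c$. Using $J_\mu(3)=0$, we obtain
  \begin{align*}
    \eta\big(t_c/(1-\theta)\big)=\eta\big(t_{\bar c}/\theta\big).
  \end{align*}
  If $t_{\bar c}=0$, then $t_c=1-\theta$. Otherwise the equation holds
  for both values of $c$. Then $(t_0,t_1)$ solves one of four linear
  systems with determinants $(1-\theta)^{-2}\pm\theta^{-2}\neq 0$. So
  only finitely many $x$ are possible. Fix any other $x$. The set of
  vectors $(J_\mu(1),\ldots,J_\mu(4))$ of binary processes is
  compact. It therefore also misses the vector (\ref{Vector})
  multiplied by $1-\epsilon$, for small $\epsilon>0$. Extending that
  vector by zeros completes the proof.
\end{proofof}

\section{Vanishing entropy rate}
\label{secZero}

Choose a period $k$ with probability $a_k$ and repeat $k$ fair bits
forever. The block entropy of this mixture is $F(n)+O(\log n)$, but
the mixture is not ergodic. Periodic mixtures were studied in
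\cite{Travers,Debowski14}. Following the idea of the generalized Santa
Fe process \cite{Debowski12}, we let the frozen random choices evolve
slowly. The Markov chains used there would create a positive entropy
rate, so we replace them with horocycle flows. The low complexity of
these flows is well known, cf.\ \cite{Kanigowski}.

We recall the facts that we need \cite[Chapters 9 and
11]{Einsiedler}. Let $\Gamma$ be a cocompact lattice in
$SL_2(\mathbb{R})$. Give the compact three-dimensional manifold
$\mathcal{M}:=\Gamma\backslash SL_2(\mathbb{R})$ a Riemannian metric
induced by a left-invariant one. The horocycle flow $x\mapsto xu_s$,
where $u_s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$,
preserves the normalized volume and is mixing. Its orbits have
constant speed. The map $x\mapsto xu_s$ has Lipschitz constant
$O(1+s^2)$, since the adjoint action of $u_s$ is quadratic in $s$.

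Fix $x_0\in\mathcal{M}$ and let $\Phi(x)$ be the normalized volume of
the ball with center $x_0$ and radius $\operatorname{dist}(x_0,x)$. In
geodesic polar coordinates we see that the volume of a ball is a
Lipschitz function of its radius. So $\Phi$ is Lipschitz, and it is
uniformly distributed on $[0,1]$. For a random point $x$, call the
process $U(s):=\Phi(xu_s)$ a \emph{driver}.

\begin{lemma}
  \label{lemDriver}
  There is a constant $C$ such that $\abs{U(s)-U(0)}\le C\abs{s}$ and,
  for all $\epsilon\in(0,1]$, $p\in[0,1]$, and $n\ge 2$,
  \begin{align*}
    H\big((\ind{U(\epsilon i)\le p})_{i=1}^n\big)\le C\log n.
  \end{align*}
\end{lemma}
\begin{proof}
  The first bound holds because $\Phi$ is Lipschitz. For the second,
  divide $\mathcal{M}$ into $O(n^9)$ cells of diameter at most
  $n^{-3}$. The cell of $x$ has entropy $O(\log n)$ and determines
  $U(s)$ up to $O(1/n)$ for all $s\in[0,n]$. Since $U(s)$ is uniform,
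  each of the $n$ indicators can be guessed from the cell with error
  probability $O(1/n)$. By Fano's inequality, its entropy given the
  cell is $O(n^{-1}\log n)$.
\end{proof}

\begin{proofof}{Proposition \ref{propZero}}
  Setting finitely many $a_k$ to zero changes $F$ by $O(1)$, so we may
  assume $a_0:=1-S>0$. We may also assume $\omega(n)\le\sqrt{n}$.
  Choose positive integers $m(n)\to\infty$ with
  $m(n)^2=o(\omega(n))$. Then choose $\epsilon_k\in(0,1]$ so small
  that
  \begin{align}
    \label{Slow}
    (k+1)\epsilon_k\le 2^{-k}n^{-2}\quad\text{whenever }m(n)<k.
  \end{align}
  For each $k$, this concerns only finitely many $n$.

  Take independent drivers $U_k$ and $U_{k,r}$, where $k\ge 1$ and
  $0\le r<k$. Put $\theta_k:=a_k/(a_0+\ldots+a_k)$ and
  \begin{align*}
    K_i&:=\max\big(\{0\}\cup\{k\ge 1:U_k(\epsilon_ki)\le\theta_k\}\big),\\
    Z_{ik}&:=\ind{U_{k,\,i\bmod k}(\epsilon_ki)\le 1/2},\qquad Z_{i0}:=0,\\
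    X_i&:=Z_{i,K_i}.
  \end{align*}
  We have $P(K_i\le k)=\prod_{j>k}(1-\theta_j)=a_0+\ldots+a_k$. So
  $K_i$ is almost surely finite and $P(K_i=k)=a_k$.

  The process $(Z_{ik})_{i\in\mathbb{Z}}$ is a factor of the
  measure-preserving map of $\mathcal{M}^k$ that permutes the
  coordinates cyclically and moves each of them by
  $u_{\epsilon_k}$. The $k$-th power of this map is a product of
  mixing maps, so the map itself is mixing. The processes
  $(U_k(\epsilon_ki))_{i\in\mathbb{Z}}$ are mixing as well. Countable
  direct products of mixing systems are mixing \cite[Proposition
  6]{Debowski12}, and $(X_i)$ is a factor of such a product. Hence it
  is stationary and mixing.

  Fix a large $n$ and write $m=m(n)<n$. Define $X^*_{1:n}$ like
  $X_{1:n}$, but with all drivers of index $k>m$ frozen at their
  values at time $0$. Freezing a driver matters only if its initial
  value is within $C\epsilon_kn$ of its threshold. By (\ref{Slow}),
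  \begin{align*}
    P(X_{1:n}\neq X^*_{1:n})\le 2Cn\sum_{k>m}(k+1)\epsilon_k\le 2C/n.
  \end{align*}
  So by Fano's inequality, $H(X_{1:n})=H(X^*_{1:n})+O(1)$.

  Put $\kappa:=\min(K_0,n)\ind{K_0>m}$. Given $\kappa=k>0$, the block
  $X^*_{1:n}$ consists of $k$ independent fair bits repeated
  periodically, so its entropy is $k$. Given $\kappa=0$, it is a
  function of at most $2m^2$ indicator sequences as in Lemma
  \ref{lemDriver}, and these are independent of $\kappa$. Since
  $H(\kappa)\le\log(n+1)$, we obtain
  \begin{align*}
    \mean\kappa\le H(X^*_{1:n})\le\mean\kappa+2Cm^2\log n+\log(n+1).
  \end{align*}
  Finally, $\mean\kappa=\sum_{k>m}\min(k,n)a_k$ lies in
  $[F(n)-m,F(n)]$. Thus $H_\mu(n)=F(n)+O(m(n)^2\log n)$, which proves
  the bound and shows that $h_\mu=0$.
\end{proofof}

\appendix
\renewcommand{\thesection}{\Alph{section}}

\section{Mixing of the coded Santa Fe process}
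\label{secSantaFe}

The generalized Santa Fe process of \cite{Debowski12} is the sequence
of pairs $(K_i,Z_{i,K_i})$. The variables $K_i$ are independent, with
$P(K_i=k)\propto k^{-1/\beta}$. The processes
$(Z_{ik})_{i\in\mathbb{Z}}$ are stationary symmetric binary Markov
chains with cross-over probabilities $p_k$. They are independent of
each other and of $(K_i)$. A pair $(k,z)$ is coded as $b(k)z2$, where
$b(k)$ is the binary expansion of $k$ without its leading digit. The
codeword has length $l(k)=\lfloor\log k\rfloor+2$.

According to \cite[Section III]{Debowski12}, the stationary coding
$(\bar Y_t)_{t\in\mathbb{Z}}$ is obtained as follows. We reweight the
distribution of $K_0$ in proportion to $l(K_0)$, concatenate the
codewords, and put the origin at a uniformly chosen position of the
codeword with index $0$.

\begin{proofof}{Proposition \ref{propSantaFe}}
  Let $i(t)$ be the index of the codeword that covers position
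  $t$. Let $R_t$ consist of $K_{i(t)}$ and the position of $t$ within
  that codeword. The process $R=(R_t)$ is independent of the chains
  $(Z_{ik})$. It is a stationary irreducible Markov chain, and it is
  aperiodic because $l(1)=2$ and $l(2)=3$. Hence $R$ is mixing.

  Let events $A$ and $B$ depend on $\bar Y_{-m:m}$, and let $B_t$ be
  the shift of $B$ that depends on $\bar Y_{t-m:t+m}$. By stationarity
  of the chains, $P(A|R)$ is a function of $R_{-m:m}$, and $P(B_t|R)$
  is a fixed function of $R_{t-m:t+m}$. Therefore
  \begin{align*}
    \lim_{t\to\infty}\mean\big[P(A|R)P(B_t|R)\big]=P(A)P(B).
  \end{align*}
  Given $R$, the event $A$ involves only variables $Z_{ik}$ with
  $i\le i(m)$ and with $k$ in the finite set
  $\mathcal{K}:=\{K_{i(s)}:\abs{s}\le m\}$. The event $B_t$ involves
  only variables with $i\ge i(t-m)$. Hence, for $t>2m$,
  \begin{align*}
    \abs{P(A\cap B_t|R)-P(A|R)P(B_t|R)}
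    \le\sum_{k\in\mathcal{K}}\abs{1-2p_k}^{i(t-m)-i(m)}.
  \end{align*}
  The right-hand side tends to $0$ almost surely. By bounded
  convergence, $P(A\cap B_t)\to P(A)P(B)$. Since such events generate
  the $\sigma$-field, $(\bar Y_t)$ is mixing.
\end{proofof}

\end{document}
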